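\documentclass[10pt,oneside]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

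\title{Minimal blow-ups of BV functions and sets of\\ finite perimeter in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract:}
In a complete doubling metric measure space supporting a $1$-Poincar\'e inequality, blow-ups of a set of finite perimeter at almost every boundary point are known to be quasiminimal, and they need not be minimal. We show that, after discarding a set of scales of arbitrarily small logarithmic density, all of them are minimal. More generally, at almost every point for the variation measure of a BV function, Cantor and jump parts included, all blow-ups are of quasi-least gradient, and those along the retained scales are of least gradient. In general the discarded set cannot have density zero. It can when the tangent space is a Carnot group, and the blow-ups of a set are then half-spaces. Some scales must be discarded even if every tangent space is Euclidean.}

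\section{Introduction}

By De Giorgi's theorem, a set of finite perimeter in $\R^n$ blows up to a half-space at almost every point of its measure-theoretic boundary. Similarly, at almost every point for its variation measure, a BV function blows up to monotone functions of one variable, see~\cite{AFP}. Half-spaces have no meaning in a general metric space, but their variational property does: they minimize perimeter, and monotone functions of one variable are of least gradient.

Let $(X,d,\mu)$ be a \emph{PI space}, that is, a complete metric space with a doubling measure supporting a $1$-Poincar\'e inequality. Building on Cheeger's work~\cite{Che} on Lipschitz functions, Eriksson-Bique, Gill, Lahti and Shanmugalingam~\cite{EGLS} proved that blow-ups of a BV function are of least gradient at $\mu$-almost every point. For a set of finite perimeter they proved that, at almost every boundary point, each blow-up minimizes perimeter up to a factor $K$ depending on $X$. They also gave an example of a blow-up that is not minimal. Their results do not say whether any blow-up of the set is minimal, and they do not cover the Cantor part of a BV function.

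In this paper we show that the factor is $1$ at most scales, for every BV function and at almost every point for the whole variation measure $V(u,\cdot)$. Let $r_n\to0$, and suppose that
\[
(X_n,d_n,x,\mu_n):=\Big(X,\frac d{r_n},x,\frac{\mu}{\mu(B(x,r_n))}\Big)
\]
converges to a tangent space $(X_\infty,d_\infty,x_\infty,\mu_\infty)$. An \emph{asymptotic limit of $u$ at $x$ along $(r_n)$} is any $L^1_\loc$-limit $u_\infty$ of functions
\[
u_n:=b_n(u-c_n),\qquad b_n>0,\quad c_n\in\R .
\]
The normalizing constants are arbitrary. We write $\nu_n$ for the variation measure of $u_n$ in $X_n$. Our first result extends the quasiminimality theorem of~\cite{EGLS} from characteristic functions to all BV functions.

\begin{theorema}[Theorem~\ref{thm:all}]
Let $u\in BV_\loc(X)$. At $V(u,\cdot)$-a.e.\ point, every asymptotic limit of $u$ is of $K$-quasi-least gradient, where $K$ depends only on the doubling and Poincar\'e constants.
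\end{theorema}

The lower and upper \emph{logarithmic densities} of a Borel set $S\subset(0,1)$ are the lower and upper limits, as $\rho\to0$, of
\[
\frac1{\log(1/\rho)}\int_{S\cap(\rho,1)}\frac{dr}r .
\]
The following is our main result.

\begin{theorema}[Theorem~\ref{thm:main}]
Let $u\in BV_\loc(X)$. For $V(u,\cdot)$-a.e.\ $x$ and every $\eps>0$ there is a set of scales $S$, of lower logarithmic density at least $1-\eps$, such that
\begin{itemize}
\item every sequence $r_n\to0$ in $S$ has a subsequence along which $u$ has a nonconstant asymptotic limit at $x$,
\item every asymptotic limit $u_\infty$ at $x$ along scales in $S$ is a function of least gradient,
\item every weak* limit of the corresponding measures $\nu_n$ is a constant multiple of $V(u_\infty,\cdot)$, and
\item $(X_\infty,u_\infty)$ is a blow-up of itself at $V(u_\infty,\cdot)$-almost every point.
\end{itemize}
\end{theorema}

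For sets this gives the following form of De Giorgi's theorem.

\begin{theorema}[Theorems~\ref{thm:sets} and~\ref{thm:carnot}]
Let $E\subset X$ be of locally finite perimeter. For $P(E,\cdot)$-a.e.\ $x$ and every $\eps>0$ there is a set of scales of lower logarithmic density at least $1-\eps$ along which every asymptotic limit $(E)_\infty$ minimizes perimeter. If the tangent space at $x$ is unique and is a Carnot group with Haar measure, then along a set of scales of logarithmic density $1$ every $(E)_\infty$ is a vertical half-space.
\end{theorema}

Neither set of scales can be improved to the next natural size.

\begin{theorema}[Examples~\ref{ex:line} and~\ref{ex:koch}]
There are PI spaces and sets $E$ of nonzero, locally finite perimeter with each of the following behaviors at every point of $\supp P(E,\cdot)$.
\begin{itemize}
\item Every set of scales of upper logarithmic density $1$ yields a non-minimal asymptotic limit.
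\item There is a non-minimal asymptotic limit, although all tangent spaces at all points of the space are the Euclidean plane with a multiple of Lebesgue measure.
\end{itemize}
\end{theorema}

Minimal blow-ups were previously known in spaces with more structure. Half-space theorems are due to Franchi, Serapioni and Serra Cassano~\cite{FSS} in Carnot groups of step $2$. In arbitrary Carnot groups, Ambrosio, Kleiner and Le Donne~\cite{AKL} obtained a half-space along some sequence of scales, and a recent preprint of Verzellesi~\cite{Ver} obtains it along all scales. See~\cite{AGM} for sub-Riemannian manifolds and~\cite{ABS,BPS} for RCD spaces. In these settings perimeter is lower semicontinuous under blow-up. In a PI space it is not: if $\nu_n\wto\pi$, then $V(u_\infty,\cdot)=\theta\pi$ with a density $\theta$ that can exceed $1$.

We replace lower semicontinuity by recurrence. Proposition~\ref{prop:comp} shows that, in any blow-up of $u_\infty$ at a typical point $z$, every competitor has variation at least $\theta(z)$ times the blow-up of $\pi$. If $u_\infty$ is a blow-up of itself at almost every point, this forces $\theta$ to be constant and $u_\infty$ to be a minimizer. We prove that this recurrence holds along most scales.

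The patching and lifting arguments behind Proposition~\ref{prop:comp} are adapted from~\cite[Section~6]{EGLS}, which in turn builds on~\cite{A,Che}. Iterating tangents is an idea of Preiss~\cite{Pre}, used for perimeters in~\cite{AKL,ABS} and for metric spaces in~\cite{LD}. The recurrence theorem is inspired by the statistical study of tangent measures in $\R^n$ by M\"orters and Preiss~\cite{MP}, Furstenberg~\cite{Fur} and Hochman~\cite{Hoc}. We prove it directly, since $X$ need not have the Besicovitch covering property and $V(u,\cdot)$ need not be asymptotically doubling. We do not assume that $X$ is geodesic, so minimality always refers to the original metric.

Section~2 fixes notation, and Section~3 treats convergence of spaces carrying BV functions. Theorem~A is proved in Section~4 and the recurrence theorem in Section~5. Section~6 contains the proofs of Theorems~B and~C, followed by the examples.

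\section{Notation and definitions}

Balls $B=B(x,r)$ are open, $tB:=B(x,tr)$, and $f_B$ is the mean of $f$ on $B$. A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ if $|f(x)-f(y)|\le\int_\gamma g\,ds$ for all rectifiable curves $\gamma$ with endpoints $x,y$. A \emph{PI space} is a complete metric space with at least two points and a Borel regular measure $\mu$ such that
\[
0<\mu(2B)\le C_d\,\mu(B)<\infty,\qquad \int_B|f-f_B|\,d\mu\le C_P\,r\int_{\kappa B}g\,d\mu
\]
for all balls $B$ of radius $r$ and all locally Lipschitz $f$ with upper gradient $g$. Such a space is proper and quasiconvex~\cite{HKST}. We call $C_d,C_P,\kappa$ the \emph{data}, and $c,C$ denote positive constants depending only on them. Measures are regarded as outer measures when convenient.

Let $\lip f(x)$ and $\Lip f(x)$ be the lower and upper limits of $r^{-1}\sup_{B(x,r)}|f-f(x)|$ as $r\to0$. Following~\cite{Mir}, for $u\in L^1_\loc(X)$ and open $W\subset X$ set
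\[
V(u,W):=\inf\Big\{\liminf_{i\to\infty}\int_W\lip u_i\,d\mu:\ u_i\in\Lip_\loc(W),\ u_i\to u\text{ in }L^1_\loc(W)\Big\}.
\]
By~\cite{AD}, the value is unchanged if $\lip u_i$ is replaced by an arbitrary upper gradient of $u_i$. It is lower semicontinuous in $u$ under $L^1_\loc$-convergence. We write $u\in BV_\loc(X)$ if it is finite for all bounded $W$, and then $V(u,\cdot)$ extends to a Radon measure. The compactly supported BV functions form $BV_c(X)$, and $P(E,\cdot):=V(\chi_E,\cdot)$. For balls $B$ of radius $r$ and Borel sets $A$ we have the Poincar\'e inequality and the coarea formula~\cite{Mir}:
\begin{equation}\label{eq:basic}
\int_B|u-u_B|\,d\mu\le Cr\,V(u,\kappa B),\qquad V(u,A)=\int_\R P(\{u>t\},A)\,dt .
\end{equation}

Let $\mathcal H_\rho(A)$ be the infimum of $\sum_i\mu(B_i)/r_i$ over covers of $A$ by balls $B_i$ of radii $r_i\le\rho$, and let $\mathcal H:=\sup_\rho\mathcal H_\rho$. Put
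\[
\Theta(E,B):=\min\{\mu(B\cap E),\mu(B\setminus E)\},\qquad
\Sigma E:=\Big\{x:\ \liminf_{r\to0}\frac{\Theta(E,B(x,r))}{\mu(B(x,r))}\ge\gamma_0\Big\}.
\]
By~\cite[Theorems 5.3 and 5.4]{A} and~\cite[Theorem 4.6]{AMP}, one can fix $\gamma_0>0$, depending only on the data, so that for all $E$ of locally finite perimeter and all Borel sets $A$,
\begin{equation}\label{eq:amb}
P(E,A)\le C\,\mathcal H(A\cap\Sigma E).
\end{equation}

\begin{definition}
A function $u\in BV_\loc(X)$ is of \emph{$K$-quasi-least gradient} if
\[
V(u,\supp\varphi)\le K\,V(u+\varphi,\supp\varphi)\qquad\text{for all }\varphi\in BV_c(X).
\]
It is of \emph{least gradient} if this holds with $K=1$. A set $E$ \emph{minimizes perimeter}, or is \emph{minimal}, if $\chi_E$ is of least gradient.
\end{definition}

\section{Pointed measured Gromov--Hausdorff limits}

We write $(Y_n,d_n,y_n,m_n)\to(Y,d,y,m)$ if the spaces are isometrically embedded as closed subsets of a proper metric space $Z$ so that $y_n\to y$, $m_n\wto m$ in duality with $C_c(Z)$, every point of $Y$ is a limit of points $z_n\in Y_n$, and every accumulation point of such a sequence lies in $Y$. Every sequence $r_n\to0$ has a subsequence along which the spaces $X_n$ of the introduction converge. The limit is a PI space with data controlled by those of $X$, see~\cite{Kei} and~\cite[Chapter~11]{HKST}.

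\begin{definition}
In this situation, $v_n\in L^1_\loc(Y_n)$ \emph{converges in $L^1_\loc$} to $v\in L^1_\loc(Y)$ if for every ball $B\subset Z$ and every $\eps>0$ there is $h\in C(Z)$ with
\[
\int_B|v-h|\,dm+\limsup_{n\to\infty}\int_B|v_n-h|\,dm_n<\eps .
\]
\end{definition}

It follows directly that
\begin{equation}\label{eq:strong}
\Phi(v_n-f)\,m_n\wto\Phi(v-f)\,m\qquad\text{for all }f\in C(Z)\text{ and all Lipschitz }\Phi\colon\R\to\R .
\end{equation}
In the next two lemmas, $Y_n\to Y$ are PI spaces with common data. The first uses discrete convolution, as in~\cite[Theorem~5.5]{EGLS}.

\begin{lemma}\label{lem:compact}
Suppose that $\int_B|v_n|\,dm_n+V(v_n,B)$ is bounded in $n$ for each ball $B\subset Z$. Then along a subsequence $v_n\to v$ in $L^1_\loc$ and $V(v_n,\cdot)\wto\pi$. Moreover $V(v,\cdot)\le K\pi$, where $K\ge1$ depends only on the data.
\end{lemma}

\begin{proof}
Pass to a subsequence with $V(v_n,\cdot)\wto\pi$. For $\eps\in\{1,\frac12,\frac13,\dots\}$ take a maximal $\eps$-separated set $\{z_i\}\subset Y$ and put $B_i:=B_Z(z_i,3\eps)$. Take nonnegative $C/\eps$-Lipschitz functions $\phi_i$ on $Z$, vanishing off $B_i$, whose sum is $1$ on the $\eps$-neighborhood of $Y$. By a diagonal argument we may assume that, for all $\eps$ and $i$, the $m_n$-mean of $v_n$ on $B_i$ converges to a number $a_i$.

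Apply the Poincar\'e inequality in $Y_n$ to balls of radius $10\eps$ whose centers tend to $z_i$. Whenever $B_l\cap B_i\ne\emptyset$, this gives
\[
\limsup_n\int_{B_i}|v_n-a_i|\,dm_n+|a_i-a_l|\,m(B_i)\le C\eps\,\pi(CB_i).
\]
Set $h_\eps:=\sum_ia_i\phi_i$. Let $U\subset Z$ be bounded and open, with $t$-neighborhood $U_t$. Since the balls $CB_i$ have bounded overlap,
\[
\limsup_n\int_U|v_n-h_\eps|\,dm_n\le C\eps\,\pi(U_{C\eps}),\qquad \int_U\lip(h_\eps|_Y)\,dm\le C\pi(U_{C\eps}).
\]
As $\int_U|h_\eps-h_{\eps'}|\,dm\le\liminf_n\int_U|h_\eps-h_{\eps'}|\,dm_n$, the first estimate shows that $h_\eps$ converges in $L^1_\loc(Y)$ to some $v$, and that $v_n\to v$. The second gives $V(v,U\cap Y)\le C\pi(\overline U)$. Shrinking $U$ to a compact set yields $V(v,\cdot)\le C\pi$.
\end{proof}

The second lemma is a version of the lifting in~\cite[Proposition~6.4 and Lemma~6.10]{EGLS}.

\begin{lemma}\label{lem:lift}
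Let $w\in BV_\loc(Y)$, let $O\subset Z$ be bounded and open, let $F\subset O$ be compact, and let $\eps>0$. There are $f,g\in C(Z)$ and Lipschitz functions $f_n$ on $Y_n$ with upper gradient $g|_{Y_n}$ such that
\[
\int_F|f-w|\,dm<\eps,\qquad\int_Fg\,dm<V(w,O\cap Y)+\eps,
\]
and $|f_n-f|\le\eps$ on $F\cap Y_n$ for all large $n$.
\end{lemma}

\begin{proof}
Take an approximating function from the definition of $V(w,O\cap Y)$, cut it off outside a neighborhood of $F$, and extend it to $Z$. This gives a bounded Lipschitz function $f$ on $Z$ with $\int_F|f-w|\,dm<\eps$ and $\int_F\lip(f|_Y)\,dm<V(w,O\cap Y)+\eps$. By the Vitali--Carath\'eodory theorem, the last inequality also holds for some bounded lower semicontinuous $\rho\ge\lip(f|_Y)$ on $Y$ with $\tau:=\inf\rho>0$. Extend $\rho$ by $\sup\rho$ to $Z\setminus Y$. It remains lower semicontinuous, so there are continuous functions $g_j\ge\tau$ increasing to $\rho$.

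For $z\in Y_n$ set
\[
f_{j,n}(z):=\inf\Big\{f(\gamma(0))+\int_\gamma g_j\,ds:\ \gamma\colon[0,1]\to Y_n\text{ rectifiable},\ \gamma(1)=z\Big\}.
\]
Then $\inf f\le f_{j,n}\le f$, and $g_j$ is an upper gradient of $f_{j,n}$. By quasiconvexity $f_{j,n}$ is Lipschitz. It suffices to find $j$ such that $f_{j,n}\ge f-\eps$ on $F\cap Y_n$ for all $n\ge j$.

If there is no such $j$, there are $n_j\ge j$ and curves $\gamma_j$ in $Y_{n_j}$, ending in $F$, with
\[
\int_{\gamma_j}g_j\,ds<f(\gamma_j(1))-f(\gamma_j(0))-\eps .
\]
Their lengths are at most $2\sup|f|/\tau$. Parametrized with constant speed, they subconverge uniformly to a rectifiable curve $\gamma$ in $Y$. The line integral of each fixed $g_i$ is lower semicontinuous under this convergence. Monotone convergence then gives $\int_\gamma\rho\,ds\le f(\gamma(1))-f(\gamma(0))-\eps$. This is impossible, since $\rho$ is an upper gradient of $f|_Y$.
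\end{proof}

From now on we fix data valid for $X$ and all its tangent spaces, and $K$ is the corresponding constant of Lemma~\ref{lem:compact}.

\begin{definition}
A \emph{configuration} is a tuple $\cY=(Y,d,y,m,v,\pi)$, where $(Y,d,m)$ is a PI space with these data, $y\in Y$, $v\in BV_\loc(Y)$, and $\pi$ is a Radon measure with $V(v,\cdot)\le K\pi$. Let $\cM$ be the set of isomorphism classes of configurations. We write $\cY_n\to\cY$ if, in one space $Z$, the pointed spaces converge, $v_n\to v$ in $L^1_\loc$, and $\pi_n\wto\pi$.

A \emph{rescaling} of $\cY$ at $z\in Y$ and scale $r>0$ is a configuration
\begin{equation}\label{eq:resc}
(Y,\ d/r,\ z,\ am,\ b(v-c),\ abr\,\pi),\qquad a,b>0,\quad c\in\R .
\end{equation}
A \emph{tangent} of $\cY$ at $z$ is a limit in $\cM$ of rescalings at $z$ with scales tending to $0$. We call $\cY$ \emph{recurrent} if, for $\pi$-a.e.\ $z$, the configuration $(Y,d,z,m,v,\pi)$ is a tangent of $\cY$ at $z$.
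\end{definition}

The rescaling~\eqref{eq:resc} multiplies the variation measure by $abr$, just as it does $\pi$. For $z\in\supp\pi$, let $T_{z,r}\cY=(Y,d/r,z,m',v',\pi')$ be the unique rescaling for which
\[
\int\psi\,dm'=\int\psi\,d\pi'=1,\qquad\int\psi v'\,dm'=0,\qquad\text{where }\psi:=(1-d(z,\cdot)/r)_+ .
\]
If $\cY'$ is a rescaling of $\cY$ at scale $r$, then $T_{z,s}\cY'=T_{z,rs}\cY$. The normalizing constants pass to the limit, and so
\begin{equation}\label{eq:cont}
\cY_n\to\cY,\quad \supp\pi_n\ni z_n\to z\in\supp\pi,\quad s_n\to s>0\quad\Longrightarrow\quad T_{z_n,s_n}\cY_n\to T_{z,s}\cY .
\end{equation}
(To realize the last convergence, embed $Z$ in a Banach space and dilate $Y_n$ by $1/s_n$.)

We will need a countable base of open sets in $\cM$. The following construction is standard for a single measure, compare~\cite{GMS}.

\begin{lemma}\label{lem:metric}
Convergence in $\cM$ is induced by a separable metric $D$.
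\end{lemma}

\begin{proof}
Attach to $\cY$ the measures $(\sigma^1,\dots,\sigma^4):=(m,v^+m,v^-m,\pi)$ and their truncations $\sigma^i_R:=\min\{1,(R-d(y,\cdot))_+\}\sigma^i$. Set
\[
D(\cY,\tilde\cY):=\inf_\rho\Big[\rho(y,\tilde y)+\sum_{R=1}^\infty2^{-R}\min\Big\{1,\sum_{i=1}^4\|\sigma^i_R-\tilde\sigma^i_R\|_\rho\Big\}\Big].
\]
Here $\rho$ ranges over the pseudometrics on $Y\sqcup\tilde Y$ extending the two metrics, and $\|\sigma\|_\rho$ is the supremum of $\int\phi\,d\sigma$ over $1$-Lipschitz $\phi$ with $|\phi|\le1$. Gluing pseudometrics gives the triangle inequality. The formula makes sense for all pointed proper spaces with four Radon measures. Among these, finite spaces with rational distances and masses are dense, as one sees by moving the mass of a large ball to a fine net. Hence $(\cM,D)$ is separable.

If $\cY_n\to\cY$, the four measures converge weakly* by~\eqref{eq:strong}. Taking for $\rho$ the distance of $Z$ and using the Arzel\`a--Ascoli theorem, we get $D(\cY_n,\cY)\to0$.

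Conversely, let $D(\cY_n,\cY)\to0$. Glue each $Y_n$ to $Y$ by an almost optimal $\rho$ and identify points at distance zero. In the resulting space $Z$ we have $y_n\to y$, and the four measures converge against boundedly supported Lipschitz functions. As $m$ has full support, every point of $Y$ is a limit of points of $Y_n$. If $z_n\in Y_n$ is bounded, uniform doubling gives $\liminf_nm_n(B(z_n,t))>0$ for each $t>0$. Testing against a cutoff of $\dist(\cdot,Y)$ then shows that $\dist(z_n,Y)\to0$. Thus $Z$ is proper, the pointed spaces converge, and the four measures converge weakly*. By Lemma~\ref{lem:compact}, each subsequence of $v_n$ has a further subsequence converging in $L^1_\loc$, and its limit is $v$ by~\eqref{eq:strong}. So $\cY_n\to\cY$.

Finally, if $D(\cY,\tilde\cY)=0$, then the constant sequence $\tilde\cY$ converges to $\cY$, and its embeddings into $Z$ subconverge to an isomorphism.
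\end{proof}

\section{Asymptotic quasi-least gradient property at all scales}

The next proposition will be applied first in $X$ and later in its tangent spaces. The exact factor $\theta(y)$ is what matters in the second application.

\begin{proposition}\label{prop:comp}
Let $\cY\in\cM$ and write $V(v,\cdot)=\theta\pi$ with $\theta\colon Y\to[0,K]$ Borel. For $\pi$-a.e.\ $y\in Y$, every tangent $(Y',d',y',m',v',\pi')$ of $\cY$ at $y$ satisfies
\begin{equation}\label{eq:comp}
\theta(y)\,\pi'(A)\le V(v'+\varphi,A)
\end{equation}
for all compact $A\subset Y'$ and all $\varphi\in BV_c(Y')$ with $\supp\varphi\subset A$.
\end{proposition}

\begin{proof}
Let $\lambda,L>0$. Call a ball $B\subset Y$ of radius $r$ \emph{$(\lambda,L)$-cheap} if there are a Lipschitz function $\eta\colon Y\to[0,1]$ with compact support in $B$ and a Lipschitz function $f$ with a continuous upper gradient $g$ such that, with $p:=\int\eta\,d\pi$,
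\begin{equation}\label{eq:cheap}
\pi(5B)\le Lp,\qquad\int\eta|f-v|\,dm\le Lrp,\qquad\int\big(\eta g+|f-v|\Lip\eta\big)\,dm\le\lambda p .
\end{equation}
This notion is invariant under the rescalings~\eqref{eq:resc}.

\emph{Step 1: $\theta\le\lambda$ at $\pi$-a.e.\ center of arbitrarily small $(\lambda,L)$-cheap balls.}
Otherwise there are $\lambda'>\lambda$ and a bounded set $W\subset\{\theta>\lambda'\}$ of such centers with $\alpha:=\pi(W)>0$. Given $\eps>0$, choose a bounded open set $U\supset W$ with $\pi(U\cap\{\theta\le\lambda'\})<\eps$. For $t>0$, the $5$-covering theorem gives finitely many disjoint cheap balls $B_i\subset U$, of radii less than $t$, with $\sum_i\pi(5B_i)\ge\alpha/2$. Let $\eta_i,f_i,g_i$ be as in~\eqref{eq:cheap}, and put
\[
\eta:=\sum_i\eta_i,\qquad w_t:=(1-\eta)v+\sum_i\eta_if_i .
\]
Then $\int\eta\,d\pi\ge\alpha/(2L)$ and $\|w_t-v\|_{L^1}\le Lt\,\pi(U)$.

Take locally Lipschitz $h_k\to v$ in $L^1_\loc(U)$ with $\int_U\lip h_k\,dm\to V(v,U)$. The definition of $V$ on the open sets $\{\eta>s\}$ and Fatou's lemma give $\liminf_k\int\eta\lip h_k\,dm\ge\int\eta\theta\,d\pi$. By the product rule along curves, $(1-\eta)h_k+\sum_i\eta_if_i$ has the upper gradient
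\[
(1-\eta)\lip h_k+\sum_i\big(\eta_ig_i+|f_i-h_k|\Lip\eta_i\big).
\]
Letting $k\to\infty$ and using~\eqref{eq:cheap}, we obtain
\[
V(w_t,U)\le V(v,U)-\int\eta(\theta-\lambda)\,d\pi\le V(v,U)-\frac{(\lambda'-\lambda)\alpha}{2L}+\lambda'\eps .
\]
For small $\eps$ this contradicts lower semicontinuity as $t\to0$.

\emph{Step 2.} Let $y$ lie outside the null sets of Step~1 for all rational $\lambda$ and integer $L$. Suppose that rescalings $\cY_n$ at $y$, with scales $r_n\to0$, converge in $Z$ to a tangent for which~\eqref{eq:comp} fails. Put $w:=v'+\varphi$. There are a rational $\lambda\in(0,\theta(y))$ and a bounded open set $O\subset Z$ containing $A$ with
\[
V(w,O\cap Y')<\lambda\pi'(A).
\]
Choose a Lipschitz $\eta\colon Z\to[0,1]$, compactly supported in $O$ and equal to $1$ near $A$, and $\zeta\in C_c(O\setminus A)$ with $\zeta\ge\Lip\eta$. Apply Lemma~\ref{lem:lift} to $w$ with $F=\supp\eta\cup\supp\zeta$. Since $w=v'$ on $\supp\zeta$, \eqref{eq:strong} gives
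\[
\limsup_n\int\big(\eta g+|f_n-v_n|\zeta\big)\,dm_n\le V(w,O\cap Y')+\eps\Big(1+\sup\zeta+\int\zeta\,dm'\Big).
\]
Fix $\eps$ so small that the right side is less than $\lambda\pi'(A)$. The numbers $p_n:=\int\eta\,d\pi_n$ converge to $\int\eta\,d\pi'\ge\pi'(A)>0$. So the third inequality in~\eqref{eq:cheap} holds in $\cY_n$ for large $n$.

Choose $R$ with $\supp\eta\subset B_Z(y',R-1)$. The quantities $\pi_n(B_{Y_n}(y,5R))$ and $\int\eta|f_n-v_n|\,dm_n$ are bounded, so the first two inequalities hold as well, for some integer $L$ and all large $n$. Thus the balls $B_Y(y,Rr_n)$ are $(\lambda,L)$-cheap for large $n$. Step~1 gives $\theta(y)\le\lambda$, a contradiction.
\end{proof}

From now on $u\in BV_\loc(X)$, $\nu:=V(u,\cdot)$, and $\cX:=(X,d,x,\mu,u,\nu)$. The following reverse Poincar\'e inequality is what allows arbitrary normalizations of $u$.

\begin{lemma}\label{lem:reverse}
There is $\Lambda$, depending only on the data, such that for $\nu$-a.e.\ $x$ and all sufficiently small $r>0$,
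\[
r\,\nu(B(x,r))\le\Lambda\inf_{a\in\R}\int_{B(x,6r)}|u-a|\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $W$ be a bounded set of points at which the inequality fails for arbitrarily small $r$, and suppose $\nu(W)>0$. Take an open set $U\supset W$ with $\nu(U)\le2\nu(W)$. For each $j$ choose disjoint balls $B^j_i\subset U$, of radii $r^j_i<1/j$, for which the inequality fails and such that the balls $5B^j_i$ cover $W$. The Borel set $W':=\bigcap_j\bigcup_i5B^j_i$ contains $W$. Write $E_t:=\{u>t\}$. Since $\int_B|u-a|\,d\mu\ge\int_\R\Theta(E_t,B)\,dt$ for all $a$,
\[
\nu(U)\ge\Lambda\int_\R\Psi_j(t)\,dt,\qquad\text{where }\Psi_j(t):=\sum_i\frac{\Theta(E_t,6B^j_i)}{r^j_i}.
\]
Fix $t$ such that $E_t$ has locally finite perimeter. Let $W_l$ be the set of $y\in W'$ with $\Theta(E_t,B(y,r))\ge\frac{\gamma_0}2\mu(B(y,r))$ for all $r<1/l$. If $j\ge l$ and $5B^j_i$ meets $W_l$, then $\Theta(E_t,6B^j_i)\ge c\mu(5B^j_i)$. Hence $\Psi_j(t)\ge c\mathcal H_{5/j}(W_l)$. Letting $j\to\infty$ and then $l\to\infty$, and using~\eqref{eq:amb}, we get
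\[
\liminf_j\Psi_j(t)\ge c\,\mathcal H(W'\cap\Sigma E_t)\ge c'P(E_t,W').
\]
By Fatou's lemma and the coarea formula, $2\nu(W)\ge c'\Lambda\nu(W')$. This is impossible for $\Lambda=3/c'$.
\end{proof}

\begin{theorem}\label{thm:all}
For $\nu$-a.e.\ $x\in X$, every asymptotic limit $u_\infty$ of $u$ at $x$ belongs to $BV_\loc(X_\infty)$ and is of $K$-quasi-least gradient. The measures $\nu_n$ are locally uniformly bounded, and each of their subsequential weak* limits $\pi$ satisfies
\begin{equation}\label{eq:two}
\pi\le V(u_\infty,\cdot)\le K\pi .
\end{equation}
\end{theorem}

\begin{proof}
Let $x$ satisfy Lemma~\ref{lem:reverse}, and Proposition~\ref{prop:comp} for $\cX$ with $\theta=1$. For each $R$ and all large $n$,
\begin{equation}\label{eq:cacc}
\nu_n(B_{X_n}(x,R))\le\frac\Lambda R\int_{B_{X_n}(x,6R)}|u_n|\,d\mu_n,
\end{equation}
and the right side is bounded. Pass to any subsequence with $\nu_n\wto\pi$. Lemma~\ref{lem:compact} gives $V(u_\infty,\cdot)\le K\pi$. Thus
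\[
\cX_\infty:=(X_\infty,d_\infty,x_\infty,\mu_\infty,u_\infty,\pi)
\]
belongs to $\cM$ and is a tangent of $\cX$ at $x$. By~\eqref{eq:comp}, $\pi(A)\le V(u_\infty+\varphi,A)$ for all compact $A\supset\supp\varphi$. The choice $\varphi=0$ completes~\eqref{eq:two}. The choice $A=\supp\varphi$ gives $V(u_\infty,A)\le K\pi(A)\le KV(u_\infty+\varphi,A)$.
\end{proof}

\section{Recurrence of asymptotic limits}

Fix $\delta:=1/100$ and put $I_k:=(\delta^{k+1},\delta^k]$. For $G\subset\N$, the lower logarithmic density of $\bigcup_{k\in G}I_k$ equals the lower density $\liminf_n\#(G\cap[1,n])/n$.

Hyt\"onen and Kairema~\cite[Theorem~4.1]{HK} construct finitely many systems of dyadic cubes in $X$ with the following properties. Each system is a nested sequence of countable Borel partitions. A cube of generation $k$ lies between concentric balls of radii $c\delta^k$ and $C\delta^k$. Every ball of radius $r$ is contained in a cube of diameter at most $Cr$ from one of the systems. Since $X$ is connected, for $r=\delta^k$ small that cube has generation at least $k-C$. Passing to ancestors and shifting the index, we obtain constants $J,C_0$ and nested partitions $(\mathcal D^t_k)_{k\in\mathbb Z}$, $t=1,\dots,J$, such that
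\begin{itemize}
\item the elements of $\mathcal D_k^t$ have diameter less than $C_0\delta^k$, and
\item for large $k$, each ball of radius $\delta^k$ lies in an element of some $\mathcal D^t_k$.
\end{itemize}

\begin{lemma}\label{lem:transfer}
Let $F_1,F_2,\dots\subset X$ be Borel sets such that each point belongs to at most $M$ of any $N$ consecutive ones, and let $q\in\N$. Then for $\nu$-a.e.\ $x$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\frac{\nu(F_k\cap B(x,\delta^{k-q}))}{\nu(B(x,C_0\delta^{k-q}))}\le\frac{JM}N .
\]
\end{lemma}

\begin{proof}
For $x\in Q\in\mathcal D^t_{k-q}$ put $e^t_k(x):=\nu(F_k\cap Q)/\nu(Q)$; this is defined $\nu$-a.e. For large $k$, the $k$-th term of the sum is at most $\sum_te_k^t(x)$.

Fix $t$ and an element of $\mathcal D^t_{1-q}$ of positive measure, and normalize $\nu$ on it to a probability measure. For $j\ge0$ let $\mathcal G_j$ be the $\sigma$-algebra generated by $\mathcal D^t_{jN+1-q}$, and put $H_j:=\sum_{k=jN+1}^{(j+1)N}e^t_k$. Then $H_j$ is $\mathcal G_{j+1}$-measurable, $0\le H_j\le N$, and
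\[
\mathbb E[H_j\mid\mathcal G_j]=\mathbb E\Big[\sum_{k=jN+1}^{(j+1)N}\chi_{F_k}\,\Big|\,\mathcal G_j\Big]\le M .
\]
The strong law of large numbers applies to the bounded martingale differences $H_j-\mathbb E[H_j\mid\mathcal G_j]$. It gives $\limsup_n\frac1n\sum_{k\le n}e^t_k\le M/N$ almost everywhere. Summing over $t$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:growth}
For $\nu$-a.e.\ $x$, all $q\in\N$ and all $L>1$, the set of $k\in\N$ with
\begin{equation}\label{eq:bad1}
\nu(B(x,\delta^{k-q}))>L\,\nu(B(x,\delta^{k+1}))
\end{equation}
has upper density at most $C(q+1)/\log L$.
\end{lemma}

\begin{proof}
Let $W$ be a bounded set on which $\liminf_{r\to0}\nu(B(x,r))/\mu(B(x,r))=0$. For any $\eps>0$ we can cover $W$ by balls $5B_i$ with $\nu(5B_i)\le\eps\mu(5B_i)$, where the $B_i$ are disjoint and lie in a fixed bounded set. By doubling, $\nu(W)=0$.

Consequently, for $\nu$-a.e.\ $x$ there is $c_x>0$ with $\nu(B(x,\delta^k))\ge c_xe^{-Ck}$ for all $k\in\N$. By telescoping,
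\[
\limsup_n\frac1n\sum_{k=1}^n\log\frac{\nu(B(x,\delta^{k-q}))}{\nu(B(x,\delta^{k+1}))}\le C(q+1).
\]
The terms are nonnegative, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:rec}
For $\nu$-a.e.\ $x\in X$ and every $\eps>0$ there is $G\subset\N$ of lower density at least $1-\eps$ such that $S:=\bigcup_{k\in G}I_k$ has the following properties.
\begin{enumerate}
\item[(i)] For every $R>0$, $\ \limsup_{S\ni r\to0}\nu(B(x,Rr))/\nu(B(x,r))<\infty$.
\item[(ii)] Every tangent of $\cX$ at $x$ along scales in $S$ is recurrent.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the choice of $x$.} By Lemma~\ref{lem:metric}, $\cM$ has a countable base. For $\cU$ in this base and integers $1\le M<N$, put
\[
A_k:=\{z\in\supp\nu:\ T_{z,r}\cX\in\cU\text{ for some }r\in I_k\},\qquad F_k:=A_k\setminus\bigcup_{l=k+M}^{k+N}A_l .
\]
By~\eqref{eq:cont}, $A_k$ is relatively open in $\supp\nu$, so $F_k$ is Borel. A point of $F_k$ lies in none of $F_{k+M},\dots,F_{k+N}$. Hence each point lies in at most $M$ of any $N$ consecutive sets $F_k$. Let $x\in\supp\nu$ satisfy Lemma~\ref{lem:growth}, and Lemma~\ref{lem:transfer} for each of the countably many choices of $(\cU,M,N,q)$. Then the set of $k$ with
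\begin{equation}\label{eq:bad2}
\nu(F_k\cap B(x,\delta^{k-q}))>\frac1M\,\nu(B(x,C_0\delta^{k-q}))
\end{equation}
has upper density at most $JM^2/N$.

\emph{Step 2: the choice of $S$.} List all integers $q\in\N$ and all triples $(\cU,M,q)$ in one sequence. If the $i$-th entry is an integer $q$, choose $L$ so that the set $\mathcal N_i$ of $k$ satisfying~\eqref{eq:bad1} has upper density less than $2^{-i}\eps$. If it is a triple, choose $N=N(\cU,M,q)$ so that the same holds for the set $\mathcal N_i$ of $k$ satisfying~\eqref{eq:bad2}. Delete finitely many elements from each $\mathcal N_i$ so that $\#(\mathcal N_i\cap[1,n])\le2^{-i}\eps n$ for all $n$. Then $G:=\N\setminus\bigcup_i\mathcal N_i$ has lower density at least $1-\eps$. For each entry of the list, the corresponding inequality \eqref{eq:bad1} or~\eqref{eq:bad2} fails for all large $k\in G$. In particular (i) holds.

\emph{Step 3: recurrence.} Let $\cX_n$ be rescalings of $\cX$ at $x$ with scales $r_n\in I_{k_n}$, where $G\ni k_n\to\infty$. Suppose that they converge in $Z$ to $\cY=(Y,d,y,m,v,\pi)$, and denote by $\nu_n$ the multiple of $\nu$ in $\cX_n$. Fix a basic open set $\cU$, a rational $s_0>0$, and $q\in\N$. Put $B:=B_Z(y,\delta^{-q}/2)$ and
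\[
W:=\{z\in B\cap\supp\pi:\ T_{z,1}\cY\in\cU\ \text{ and }\ T_{z,s}\cY\notin\overline{\cU}\text{ for all }s\le s_0\}.
\]
We claim that $\pi(W)=0$. Take any $M$ with $\delta^{M-1}\le s_0$, and let $F_k$ be defined with $N=N(\cU,M,q)$. Let $\Gamma_n\subset Z$ be the copy of $\supp\nu\setminus F_{k_n}$ in the $n$-th space, and consider the increasing open sets
\[
O_j:=B\setminus\overline{\textstyle\bigcup_{n\ge j}\Gamma_n}.
\]

These sets cover $W$. Otherwise some $z\in W$ is the limit, along a subsequence, of points $z_n\in\Gamma_n$. By~\eqref{eq:cont},
\[
T_{z_n,r_n}\cX=T_{z_n,1}\cX_n\to T_{z,1}\cY\in\cU,
\]
so $z_n\in A_{k_n}$ for large $n$. Since $z_n\notin F_{k_n}$, there are $s_n\in[\delta^{N+1},\delta^{M-1}]$ with $T_{z_n,s_n}\cX_n\in\cU$. Along a further subsequence $s_n\to s\in(0,s_0]$. Then $T_{z,s}\cY\in\overline\cU$ by~\eqref{eq:cont}, contrary to $z\in W$.

For large $n$, the part of $\supp\nu_n$ in $O_j$ is contained in the copy of $F_{k_n}\cap B_X(x,\delta^{k_n-q})$, and~\eqref{eq:bad2} fails for $k=k_n$. Therefore
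\[
\pi(O_j)\le\liminf_n\nu_n(O_j)\le\frac1M\limsup_n\nu_n\big(B_X(x,C_0\delta^{k_n-q})\big)\le\frac1M\,\pi\big(B_Z(y,2C_0\delta^{-q-1})\big).
\]
Letting $j\to\infty$ gives the same bound for $\pi(W)$. As $M$ can be arbitrarily large, the claim follows.

Let $z\in\supp\pi$ lie outside the countably many null sets $W$. For every basic $\cU$ containing $T_{z,1}\cY$ there are arbitrarily small $s$ with $T_{z,s}\cY\in\overline\cU$. Hence $T_{z,s_j}\cY\to T_{z,1}\cY$ for some $s_j\to0$. Undoing the normalization of $T_{z,1}\cY$ along the whole sequence shows that $(Y,d,z,m,v,\pi)$ is a tangent of $\cY$ at $z$.
\end{proof}

\section{Asymptotic least gradient property}

\subsection{Minimality for BV functions}

\begin{proposition}\label{prop:rigid}
If $\cY\in\cM$ is recurrent, then $v$ is of least gradient, and $V(v,\cdot)$ is a constant multiple of $\pi$.
\end{proposition}

\begin{proof}
We may assume $\pi\ne0$. Write $V(v,\cdot)=\theta\pi$, and let $\theta_0$ be the essential supremum of $\theta$ with respect to $\pi$. At $\pi$-a.e.\ $z$ we may apply Proposition~\ref{prop:comp} with $\cY$ itself, based at $z$, as the tangent. Letting $\theta(z)$ tend to $\theta_0$, we get
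\[
\theta_0\,\pi(A)\le V(v+\varphi,A)
\]
for all $\varphi\in BV_c(Y)$ and all compact $A\supset\supp\varphi$. The choice $\varphi=0$ shows that $V(v,\cdot)=\theta_0\pi$. The same inequality with $A=\supp\varphi$ now says that $v$ is of least gradient.
\end{proof}

\begin{theorem}\label{thm:main}
Let $u\in BV_\loc(X)$. For $V(u,\cdot)$-a.e.\ $x\in X$ and every $\eps>0$, the set $S$ of Theorem~\ref{thm:rec}, whose lower logarithmic density is at least $1-\eps$, has the following properties.
\begin{enumerate}
\item[(a)] Every sequence $r_n\to0$ in $S$ has a subsequence along which
\[
u_n=\frac{\mu(B(x,r_n))}{r_n\,V(u,B(x,r_n))}\,\big(u-u_{B(x,r_n)}\big)
\]
converges to a nonconstant asymptotic limit.
\item[(b)] Every asymptotic limit $u_\infty$ at $x$ along scales in $S$, with any normalization, is of least gradient in $X_\infty$.
\item[(c)] If $\pi$ is a subsequential weak* limit of the corresponding measures $\nu_n$, then $V(u_\infty,\cdot)=\theta_0\pi$ for a constant $\theta_0\in[1,K]$, and $(X_\infty,d_\infty,x_\infty,\mu_\infty,u_\infty,\pi)$ is recurrent.
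\end{enumerate}
\end{theorem}

\begin{proof}
Let $x$ satisfy Theorems~\ref{thm:all} and~\ref{thm:rec}. With the normalization in (a) we have $\nu_n=\nu/\nu(B(x,r_n))$, and these measures are locally uniformly bounded by Theorem~\ref{thm:rec}(i). Since $u_n$ has mean zero on the unit ball, \eqref{eq:basic} bounds its $L^1$-norm on each ball. Lemma~\ref{lem:compact} gives a subsequence with $u_n\to u_\infty$ and $\nu_n\wto\pi$. The closed unit ball has $\pi$-measure at least $1$, so $u_\infty$ is nonconstant by~\eqref{eq:two}.

For (b) and (c), the proof of Theorem~\ref{thm:all} shows that a limit $\pi$ exists, and that for each such $\pi$ the configuration $\cX_\infty$ is a tangent of $\cX$ at $x$. It is recurrent by Theorem~\ref{thm:rec}(ii). Now apply Proposition~\ref{prop:rigid} and~\eqref{eq:two}.
\end{proof}

\subsection{Minimality for sets of finite perimeter}

For $u=\chi_E$ we use the normalization $b_n=1$, $c_n=0$, so that $\nu_n=r_nP(E,\cdot)/\mu(B(x,r_n))$.

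\begin{theorem}\label{thm:sets}
Let $E\subset X$ be of locally finite perimeter. For $P(E,\cdot)$-a.e.\ $x$, every sequence $r_n\to0$ has a subsequence along which $\chi_E$ converges in $L^1_\loc$ to the characteristic function of a set $(E)_\infty\subset X_\infty$. Both this set and its complement have positive measure in every ball centered at $x_\infty$.

For every $\eps>0$ there is a set of scales of lower logarithmic density at least $1-\eps$ along which every such $(E)_\infty$ minimizes perimeter, and every weak* limit of $\nu_n$ is a constant multiple of $P((E)_\infty,\cdot)$.
\end{theorem}

\begin{proof}
Subsequential limits exist by~\eqref{eq:cacc} and Lemma~\ref{lem:compact}. They are characteristic functions by~\eqref{eq:strong} with $f=0$ and $\Phi=\dist(\cdot,\{0,1\})$. By~\eqref{eq:amb} we may assume $x\in\Sigma E$, which gives the statement about balls. The rest is Theorem~\ref{thm:main}.
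\end{proof}

By~\eqref{eq:strong} we have $\chi_E\,\mu_n\wto\chi_{(E)_\infty}\mu_\infty$. Thus these are the same limit sets as in~\cite{EGLS}.

Let $\G$ be a Carnot group with a sub-Riemannian distance, Haar measure, identity $e$ and dilations $\Delta_s$; Euclidean spaces are included. A \emph{vertical half-space} is a set $H=\{\ell>0\}$, where $\ell\colon\G\to\R$ is a nonzero continuous homomorphism. The perimeter of Section~2 is the usual horizontal perimeter~\cite{Mir}. We use the following blow-up theorem: if $F\subset\G$ has locally finite perimeter, then for $P(F,\cdot)$-a.e.\ $z$ the sets $\Delta_{1/s}(z^{-1}F)$ converge in $L^1_\loc$ to a vertical half-space as $s\to0$. This is De Giorgi's theorem in step $1$, is proved in~\cite{FSS} in step $2$, and is~\cite[Theorem~1.1]{Ver} in general. The preprint~\cite{Ver} is used only for groups of step at least $3$ in the next result.

\begin{theorem}\label{thm:carnot}
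Let $E\subset X$ be of locally finite perimeter. For $P(E,\cdot)$-a.e.\ $x$ the following holds. If all tangent spaces of $X$ at $x$ are isomorphic to one Carnot group $\G$ with a Haar measure, then there is a set of scales of logarithmic density $1$ along which every $(X_\infty,x_\infty,(E)_\infty)$ is isometric, up to a null set, to $(\G,e,H)$ for a vertical half-space $H$.
\end{theorem}

\begin{proof}
First let $F=(E)_\infty\subset\G$ be a limit along one of the sets $S$ of Theorem~\ref{thm:main}. Since $P(F,\cdot)\neq0$, there is a point $z$ at which both recurrence and the blow-up theorem hold. Let $H$ be the half-space at $z$, and let $s_j\to0$ be scales along which the rescalings at $z$ converge back to the configuration, in a space $Z$.

The maps $p\mapsto z\Delta_{s_j}(p)$ are isometries from $\G$ onto the rescaled spaces. In $Z$ they subconverge to an isometry $\iota$ onto $X_\infty$. On the rescaled spaces, $\chi_F$ converges to $\chi_{\iota(H)}$, while $b_j(\chi_F-c_j)$ converges to $\chi_F$ for some $b_j>0$ and $c_j\in\R$. Both limits are nonconstant, so $\chi_F$ is an increasing affine function of $\chi_{\iota(H)}$. That is, $F=\iota(H)$ up to a null set. By Theorem~\ref{thm:sets}, $\iota^{-1}(x_\infty)$ lies in the subgroup $\partial H$. A left translation preserving $H$ moves it to $e$.

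Let $\mathcal C\subset\cM$ be the compact set of configurations $(\G,d,e,m,\chi_H,\theta_0^{-1}P(H,\cdot))$, where $m$ is the Haar measure with $m(B(e,1))=1$, $H$ is a vertical half-space, and $\theta_0\in[1,K]$. Let $\cX_r$ be the rescaling of $\cX$ at $x$ and scale $r$ with $a=1/\mu(B(x,r))$, $b=1$, $c=0$. We have shown that $D(\cX_r,\mathcal C)\to0$ as $r\to0$ in $S$, whatever the value of $\eps$. Hence each set
\[
\mathcal N_i:=\Big\{k\in\N:\ \sup_{r\in I_k}D(\cX_r,\mathcal C)>1/i\Big\}
\]
has density zero. Delete finitely many elements from each so that $\#(\mathcal N_i\cap[1,n])\le2^{-i}n$ for all $n$. By dominated convergence their union has density zero. Along the intervals $I_k$ with $k$ outside this union, all limits of $\cX_r$ lie in $\mathcal C$.
\end{proof}

\subsection{Concluding remarks}

We first show that one cannot take $\eps=0$ in Theorems~\ref{thm:main} and~\ref{thm:sets}, even for upper density. The construction modifies~\cite[Example~6.13]{EGLS}.

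\begin{example}\label{ex:line}
Let $(w_k)_{k\ge0}$ be a sequence in $\{1,2\}$ in which each finite word occurs with positive frequency. Equip $\R$ with the measure $w\,dt$, where $w(t)=w_k$ for $2^{-k-1}<|t|\le2^{-k}$ and $w=1$ elsewhere. This is a PI space, and the perimeter measure of $E=(-\infty,0)$ is a nonzero point mass at $0$.

Let $S$ have upper logarithmic density $1$. For each $j$, the intervals $(2^{-k-1},2^{-k}]$ with
\[
w_{k-j}=\dots=w_{k-1}=1,\qquad w_k=\dots=w_{k+j}=2
\]
form a set of positive logarithmic density. So one of them, with index $k_j\ge j$, contains a point $r_j\in S$. Along a subsequence $2^{-k_j}/r_j\to a\in[1,2]$. The tangent space is $\R$ with a weight proportional to $1+\chi_{[-a,a]}$. There $(E)_\infty=(-\infty,0)$ has twice the perimeter of $(-\infty,3)$, so it is not minimal.
\end{example}

The next example shows that exceptional scales occur even when all tangent spaces are Euclidean. In particular, Theorem~\ref{thm:carnot} does not hold along all scales.

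\begin{example}\label{ex:koch}
Start with the horizontal axis in $\R^2$, divided into unit segments. At step $k=1,2,\dots$ cut every segment into three equal parts. If $k$ is a perfect square, also replace each middle part by the other two sides of an equilateral triangle, as in the von Koch construction. As for the von Koch curve, the limit curve $\Gamma$ satisfies Ahlfors' three-point condition. Hence it is porous, and its two sides $\Omega^\pm$ are uniform domains, see~\cite{GH}. Put
\[
\omega(r):=(3/4)^{\sqrt{\log_3^+(1/r)}},\qquad\rho(z):=\dist(z,\Gamma),\qquad d\mu:=\omega(\rho(z))\,dz .
\]
The function $\omega$ is nondecreasing, $\omega(2r)\le C\omega(r)$, and $\omega(tr)/\omega(r)\to1$ as $r\to0$ for each $t>0$. Each unit segment produces $3^k(4/3)^{\lfloor\sqrt k\rfloor}$ arcs of generation $k$. Let $\sigma$ be the measure on $\Gamma$ that divides a unit mass equally among them. Then, using porosity for the second estimate,
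\[
\sigma(B(z,r))\approx r\,\omega(r)\quad(z\in\Gamma),\qquad\mu(B(z,r))\approx r^2\omega(r+\rho(z))\quad(z\in\R^2).
\]
In particular $\mu$ is doubling.

\emph{The space $X=(\R^2,|\cdot|,\mu)$ is a PI space.} The weight is comparable to a constant on any ball whose double misses $\Gamma$. So it suffices to prove the Poincar\'e inequality for a ball $B$ of radius $r$ centered on $\Gamma$. Choose balls $B^\pm$ of radius $cr$ with $2B^\pm\subset B\cap\Omega^\pm$. Let $f$ be locally Lipschitz, with Lebesgue means $a^\pm$ on $B^\pm$. Chaining the unweighted Poincar\'e inequality along a uniform curve gives
\[
|f(z)-a^\pm|\le C\int_{\{y\in CB:\ |y-z|\le C\rho(y)\}}\frac{|\nabla f(y)|}{|y-z|}\,dy\qquad\text{for }z\in B\cap\overline{\Omega^\pm}.
\]
For $y\in CB\setminus\Gamma$, the integral of $|y-z|^{-1}$ over $\{z:|y-z|\le C\rho(y)\}$ is at most $Cr\,\omega(\rho(y))$ with respect to $\mu$, and at most $C\omega(\rho(y))$ with respect to $\sigma$. By Fubini's theorem,
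\[
\int_{B\cap\Omega^\pm}|f-a^\pm|\,d\mu\le Cr\int_{CB}|\nabla f|\,d\mu,\qquad\sigma(B)\,|a^+-a^-|\le C\int_{CB}|\nabla f|\,d\mu .
\]
Since $\mu(B)\le Cr\sigma(B)$, the Poincar\'e inequality follows.

\emph{All tangent spaces are Euclidean.} Off $\Gamma$ the weight is continuous and positive. For $z\in\Gamma$, the functions $y\mapsto\omega(\rho(z+ry))/\omega(r)$ are uniformly bounded on each ball. As $r\to0$ they tend to $1$ uniformly on the part of the ball where $\rho(z+ry)\ge tr$. By porosity, the area of the remaining part tends to $0$ with $t$, uniformly in $r$. So they converge to $1$ in $L^1_\loc$.

\emph{The set $E=\Omega^-$ has a non-minimal limit at every point of $\Gamma$.} The $t$-neighborhood of $\Gamma$ meets a unit ball in a set of area at most $Ct/\omega(t)$, and hence of $\mu$-measure at most $Ct$. Testing with $(1-\dist(\cdot,E)/t)_+$ shows that $E$ has locally finite perimeter. Its perimeter measure is supported on $\Gamma$, and is nonzero by~\eqref{eq:basic}.

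Let $x\in\Gamma$ and $r_n:=3^{-n^2}$. The polygon of generation $n^2$ consists of segments of length $r_n$ and has a corner of angle $\pi/3$ within distance $Cr_n$ of $x$. All later steps move it by $O(r_{n+1})=o(r_n)$. Thus along a subsequence $(E)_\infty$ is a polygonal domain with a corner in the Euclidean plane. Cutting the corner lowers its perimeter.
\end{example}

\begin{remark}
The constant $\theta_0$ in Theorem~\ref{thm:main} need not be $1$ for any sequence of scales. Give $\R$ the weight that is $1$ on $\bigcup_{k\ge1}[2^{-k},2^{-k}+4^{-k}]$ and $2$ elsewhere. The set $(-\infty,0)$ has perimeter $1$, while the rescaled weights at $0$ converge in $L^1_\loc$ to the constant $2$. Hence $\theta_0=2$ for every blow-up.
\end{remark}

\begin{remark}
In~\cite[Remark~6.12]{EGLS}, the function $z\mapsto\sup\{t:z\in(\{u>t\})_\infty\}$ is constructed at almost every jump point $x$ of $u$, with $t$ in a countable dense set. The authors ask in what sense it is an asymptotic limit of $u$. It is an $L^1_\loc$-limit. Indeed, at $\nu$-a.e.\ jump point the upper and lower approximate limits of $u$ are finite, by the formula for the jump part in~\cite[Theorem~5.3]{AMP}, and $r\nu(B(x,r))/\mu(B(x,r))$ is bounded as $r\to0$, by~\cite[Lemma~2.1]{EGLS}. So by~\eqref{eq:basic}, Lemma~\ref{lem:compact} applies with $b_n=1$, $c_n=0$, and $u$ subconverges to some $v$. By~\eqref{eq:strong}, $\{v>t\}\subset(\{u>t\})_\infty\subset\{v\ge t\}$ up to null sets. Hence $v$ equals the function above almost everywhere.
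\end{remark}

\end{document}
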